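\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sV}{\mathcal{V}}
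\newcommand{\sM}{\mathfrak{M}}
\newcommand{\pH}{{}^p\mathcal{H}}
\newcommand{\oU}{\overline{U}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ddb}{\mathrm{i}\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hom}{Hom}

\title[Mellin transformations detect perverse sheaves]{Non-abelian Mellin Transformations\\ Detect Perverse Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Maxim and Wang proved that the non-abelian Mellin transformation is $t$-exact on the complement of a normal crossing divisor with Stein strata and injective local fundamental groups. They conjectured that it annihilates no nonzero constructible complex. We prove this conjecture for affine varieties, with arbitrary coefficients. Hence a constructible complex on such a variety is perverse if and only if its Mellin transformation is concentrated in degree zero. The main ingredient is the holomorphic convexity of small tori at infinity in possibly infinite coverings of affine varieties. As an application, we characterize duality spaces among varieties mapping properly and $\pi_1$-injectively to such a complement.
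\end{abstract}

\maketitle

\section{Introduction}

The Mellin transformation packages the cohomology of a constructible complex, twisted by all local systems, into a single complex of modules over a group ring. On an affine torus it has two basic properties, both due to Gabber and Loeser \cite{GL}: it is $t$-exact, and it sends nonzero complexes to nonzero complexes. Together they allow one to recognize a perverse sheaf from its twisted cohomology alone. A characterization in the same spirit holds on semi-abelian varieties \cite{LMWa}.

Liu, Maxim and Wang \cite{LMW} extended the first property to a class of manifolds with non-abelian fundamental groups, and left the second as a conjecture. The purpose of this paper is to prove the second property for the affine varieties in their class. No assumption such as linearity or residual finiteness is made on the fundamental group. The proof is analytic: we show that a generic stalk of a perverse sheaf is a quotient of a twisted cohomology group, by finding a holomorphically convex torus in a suitable covering space.

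\medskip

Fix a commutative Noetherian ring $A$ of finite global dimension. Varieties are complex and connected, and constructibility on a variety is meant in the algebraic sense. Given a variety $U$ and a surjection $\rho\colon\pi_1(U)\to G$, let $p\colon \tU\to U$ be the associated covering, and put $\sL_\rho=p_!A_{\tU}$. For $\sF\in D^b_c(U,A)$, set
\[
\sM^\rho_*(\sF)=R\Gamma(U,\sF\otimes_A\sL_\rho)\in D^b(A[G]).
\]
When $\rho$ is the identity we write $\sL_U$ and $\sM_*$ (or $\sM^U_*$). This is the \emph{Mellin transformation} of \cite{LMW}.

Suppose that $U=X\setminus E$, where $X$ is smooth and compact and $E=\bigcup E_k$ is a simple normal crossing divisor. The \emph{strata} of $(X,E)$ are the nonempty sets $E_I^\circ=\bigcap_{k\in I}E_k\setminus\bigcup_{k\notin I}E_k$, including $E_\emptyset^\circ=U$. For $x\in E$, we denote by $U_x$ the intersection of $U$ with a small ball around $x$. Our main result is the following.

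\begin{thm}\label{thm_main}
Let $U$ be a smooth affine variety, and let $X$ be a smooth algebraic compactification of $U$ with simple normal crossing boundary $E$. Suppose that
\begin{enumerate}
\item all strata of $(X,E)$ are Stein;
\item $\pi_1(U_x)\to\pi_1(U)$ is injective for every $x\in E$.
\end{enumerate}
Then, for every $\sF\in D^b_c(U,A)$ and every $k\in\Z$,
\[
H^k\big(\sM_*(\sF)\big)=0\quad\Longleftrightarrow\quad \pH^k(\sF)=0 .
\]
In particular, $\sM_*(\sF)=0$ only if $\sF=0$, and $\sF$ is perverse if and only if $\sM_*(\sF)$ is concentrated in degree zero.
\end{thm}

\begin{remark}\label{rem_scope}
The implication ``$\Leftarrow$'' is the $t$-exactness theorem \cite[Theorem 1.1]{LMW}, which we use and do not reprove. The implication ``$\Rightarrow$'' settles \cite[Conjecture 6.6]{LMW} for affine varieties. That conjecture is stated for any compact complex manifold $X$ satisfying (1) and (2). We do not prove it when $X$ is not algebraic, or when $U$ is Stein without being affine; see Remark \ref{rem_open}.
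\end{remark}

To our knowledge, the conjecture was previously established only for varieties admitting a quasi-finite map to a semi-abelian variety \cite[Remark 6.7]{LMW}, such as arrangement complements, where it reduces to the abelian theory. Analogous non-vanishing results for abelian varieties and for projective manifolds with ample cotangent bundle are in \cite[Propositions 3.3 and 5.6]{LMWb}. Theorem \ref{thm_main} also applies to varieties with $b_1(U)=0$, which have no nonconstant map to a semi-abelian variety (Example \ref{ex_asph}).

Since an exact functor which kills no nonzero object is faithful, we obtain the following.

\begin{cor}
In the situation of Theorem \ref{thm_main}, $H^0\circ\sM_*$ is an exact and faithful functor from $A$-perverse sheaves on $U$ to $A[\pi_1(U)]$-modules.
\end{cor}

The new implication holds under weaker hypotheses. The boundary strata need not be Stein, and the fundamental group may be replaced by a quotient.

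\begin{thm}\label{thm_nonvan}
Let $U$ be a smooth affine variety, let $X$ be a smooth algebraic compactification with simple normal crossing boundary $E$, and let $\rho\colon\pi_1(U)\to G$ be a surjection. Suppose that
\begin{enumerate}
\item[(1$'$)] no stratum of $(X,E)$ contains a complete curve;
\item[(2$'$)] $\pi_1(U_x)\to G$ is injective for every $x\in E$.
\end{enumerate}
Let $\sF\in D^b_c(U,A)$ be nonzero, and let $k$ be the largest integer with $\pH^k(\sF)\ne0$. Then $k$ is also the largest integer with $H^k(\sM^\rho_*(\sF))\neq0$.
\end{thm}

Theorem \ref{thm_main} turns the sufficient conditions of \cite[Section 6]{LMW} for being a duality space into equivalences. For instance, a smooth variety $Y$ with a proper $\pi_1$-injective morphism to $U$ is a duality space of dimension $\dim Y$ exactly when the morphism is semi-small (Corollary \ref{cor_semismall}).

The key step is the following statement in complex analysis. Here $\Delta$ is the unit disc and $\Delta^*=\Delta\setminus\{0\}$. A smooth projective compactification is called \emph{good} if its boundary is a simple normal crossing divisor which is the support of an effective ample divisor.

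\begin{thm}\label{thm_convex}
Let $U$ be a smooth affine variety with a good compactification $\oU$, and let $\pi\colon U'\to U$ be a connected covering of finite or infinite degree. Let $\gamma$ be a biholomorphism from $(\Delta^*)^d$ onto an open subset of a closed analytic subset $Z'\subset U'$. Suppose that $\pi\circ\gamma$ extends to a holomorphic map $\Delta^d\to\oU$, and that
\[
\gamma^*\colon H^1(U',\Z)\to H^1\big((\Delta^*)^d,\Z\big)
\]
has finite cokernel. Then the torus $T_r=\gamma(\{|w_1|=\dots=|w_d|=r\})$ is holomorphically convex in $U'$ for all sufficiently small $r>0$.
\end{thm}

The proof has two parts. In a suitable Bergman space of $U'$, finitely many linear conditions force a function to tend to zero along $T_r$ as $r\to0$. On the other hand, one can interpolate at arbitrarily many points, provided that they are far apart in the covering. It follows that the hulls of the $T_r$ accumulate on a \emph{compact} analytic subset $B$ of a partial compactification of $U'$ (Section \ref{sec_base}). Near $B$, classes in $H^1(U',\Z)$ give plurisubharmonic functions with prescribed growth, and these confine the hull to the torus (Section \ref{sec_convex}). The idea of playing the separation of sheets by $L^2$ methods against a finite dimensionality statement comes from Napier and Ramachandran's proof \cite{NR} of Nori's weak Lefschetz theorem. It is also related to the growth of Seshadri constants in coverings, studied in \cite{DD}.

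\section{Preliminaries}

\subsection{Twisted cohomology}
We begin with two standard facts.

\begin{lemma}\label{lem_twist}
Let $Y$ be a variety and let $\sF\in D^b_c(Y,A)$.
\begin{enumerate}
\item For a surjection $\rho\colon\pi_1(Y)\to G$, the complex $\sM^\rho_*(\sF)$ of right $A[G]$-modules is perfect. If $N$ is a left $A[G]$-module and $\mathcal N=\sL_\rho\otimes_{A[G]}N$ is the associated local system, then
\[
\sM_*^\rho(\sF)\otimes^L_{A[G]}N\cong R\Gamma(Y,\sF\otimes^L_A\mathcal N).
\]
\item If $\pi\colon Y'\to Y$ is a covering and $\sL'$ is a local system of free $A$-modules on $Y'$, then $\pi_*\sL'$ is a local system, and
\[
R\Gamma(Y,\sF\otimes^L_A\pi_*\sL')\cong R\Gamma(Y',\pi^*\sF\otimes_A\sL').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Triangulate a compactification of $Y$ compatibly with the boundary and with a stratification adapted to $\sF$. Let $Y_0$ be the union of those closed simplices of the barycentric subdivision which do not meet the boundary. For complexes whose cohomology sheaves are constant on the open simplices of the original triangulation, restriction from $Y$ to $Y_0$ is an isomorphism on hypercohomology. The complex $\sF|_{Y_0}$ belongs to the triangulated category generated by constant sheaves on closed simplices with finitely generated stalks. For such sheaves both assertions are clear, since finitely generated $A$-modules are perfect.

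(2) Over a small conical neighborhood of $y\in Y$, the sheaf $\pi_*\sL'$ is constant with stalk $\prod_{y'\mapsto y}\sL'_{y'}$. The stalk at $y$ of the natural map $\sF\otimes^L\pi_*\sL'\to R\pi_*(\pi^*\sF\otimes\sL')$ is
$\sF_y\otimes^L\prod\sL'_{y'}\to\prod(\sF_y\otimes\sL'_{y'})$.
This is an isomorphism because $\sF_y$ is perfect.
\end{proof}

\subsection{Holomorphic hulls and Artin's vanishing}
Let $M$ be a Stein manifold; recall that coverings of Stein manifolds are Stein. The hull of a compact set $K\subset M$ is the compact set
\[
\widehat K=\{p\in M: |f(p)|\le \textstyle\max_K|f|\text{ for all }f\in\sO(M)\},
\]
and $K$ is \emph{holomorphically convex} if $\widehat K=K$. We abbreviate plurisubharmonic to psh. The following facts are \cite[Theorems 5.1.6 and 5.2.10]{Ho}.
\begin{enumerate}
\item[(H1)] For every open set $W\supset\widehat K$ there is a smooth strictly psh exhaustion $\phi$ of $M$ with $\phi<0$ on $K$ and $\phi>0$ outside $W$.
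\item[(H2)] A psh function on $M$ has the same maximum on $\widehat K$ as on $K$.
\end{enumerate}

\begin{lemma}\label{lem_max}
If $\varphi$ is continuous and psh on a neighborhood of $\widehat K$, then $\max_{\widehat K}\varphi=\max_K\varphi$.
\end{lemma}

\begin{proof}
Take an open set $W\supset \widehat K$ which is relatively compact in the domain of $\varphi$, and take $\phi$ as in (H1). For large $C$, the function $\phi_1=C\phi+\max_{\overline W}\varphi$ is smaller than $\varphi$ on $K$ and larger than $\varphi$ near $\partial W$. Apply (H2) to the function equal to $\max(\varphi,\phi_1)$ on $W$ and to $\phi_1$ elsewhere.
\end{proof}

Let ${}^pD^{\le0}_{wc}(M,A)$ denote the nonpositive part of the perverse $t$-structure on bounded weakly constructible complexes, that is, complexes with no finiteness condition on stalks. Artin's vanishing theorem states that $H^k(M,\sG)=0$ for $k>0$ and $\sG\in{}^pD^{\le0}_{wc}(M,A)$; see \cite[Corollary 6.1.2]{Schu}. Its Morse-theoretic proof also gives the next lemma. (The corresponding question for open Runge subsets is more delicate; see \cite{Ben}.)

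\begin{lemma}\label{lem_artin}
If $K\subset M$ is compact and holomorphically convex, and $\sG\in{}^pD^{\le0}_{wc}(M,A)$, then $H^0(M,\sG)\to H^0(K,\sG|_K)$ is surjective.
\end{lemma}

\begin{proof}
A given class on $K$ extends to an open neighborhood $W$. Take $\phi$ as in (H1). After a small perturbation, we may assume that it is a stratified Morse function with distinct critical values, for a Whitney stratification adapted to $\sG$ \cite[Part I, Chapter 2]{GM}. Choose regular values $c_0<c_1<\cdots$ tending to infinity, with $\max_K\phi<c_0<0$ and with at most one critical value between consecutive ones. Put $M_j=\{\phi\le c_j\}$, so that $K\subset M_0\subset W$.

If $M_{j+1}\setminus M_j$ contains no critical point, then $R\Gamma(M_{j+1},M_j;\sG)=0$. Suppose that it contains a critical point, of index $\tau$ on a stratum $S$. Then $R\Gamma(M_{j+1},M_j;\sG)$ is the normal Morse datum of $\sG$ along $S$, shifted by $[-\tau]$, and this datum has no cohomology in degrees greater than $-\dim S$; see \cite[Chapters 5 and 6]{Schu} or \cite[Section 3]{MS}. As $\phi|_S$ is strictly psh, $\tau\le\dim S$. In both cases $H^1(M_{j+1},M_j;\sG)=0$. So our class extends successively to all $M_j$, and it remains to recall that $H^0(M,\sG)\to\varprojlim H^0(M_j,\sG)$ is onto.
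\end{proof}

\subsection{Good compactifications and completions of coverings}\label{ss_good}
Let $U$ be a smooth affine variety of dimension $n\geq 1$. Resolving the projective closure of $U$ by blow-ups with centers at infinity gives a good compactification $\oU$. Indeed, a large multiple of the hyperplane at infinity, minus a suitable exceptional divisor, is ample. For the same reason, finitely many ideal sheaves on $\oU$ which are trivial on $U$ become invertible on some good compactification $\oU_1$ dominating $\oU$.

Write $\oU\setminus U=D=\bigcup D_i$, let $s_i$ be the canonical section of $\sO(D_i)$, and let $\sum a_iD_i$ be ample, with integers $a_i\ge1$. We choose hermitian metrics such that $|s_i|\le1$ and such that, for
\[
\psi=-\sum a_i\log|s_i|^2\ \ge 0,
\]
the form $\omega=\ddb\psi$ extends to a K\"ahler form on $\oU$. We call $\psi$ a \emph{potential} of $\oU$. If $\psi_1$ is a potential of a good compactification dominating $\oU$, then $\psi_1\le C(\psi+1)$ for some $C$. Functions and forms on $U$ keep their names when pulled back to a covering.

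Let $\pi\colon U'\to U$ be a connected covering. Let $P\subset\oU$ be a coordinate polydisc in which $D$ is a union of coordinate hyperplanes, and let $Q$ be a component of $\pi^{-1}(P\cap U)$ of \emph{finite} degree over $P\cap U$. Then $Q\to P\cap U$ extends uniquely to a finite map $Q^+\to P$ from a normal complex space, namely a quotient of a Kummer covering of $P$. By uniqueness, the spaces $Q^+$ glue to a normal complex space $U^+\supset U'$, with a holomorphic map $\nu\colon U^+\to\oU$ whose fibers are discrete. We call $U^+$ the \emph{completion} of $U'$ over $\oU$; it is the finitely branched part of the completion of Fox \cite{Fox}. The sets $Q^+$ form a basis of its topology. Two points over the same point of $\oU$ lie in disjoint sets $Q^+$, so $U^+$ is Hausdorff. It is also second countable. The boundary $U^+\setminus U'$ is a hypersurface, and by normality it disconnects no connected open set.

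\section{Base loci of Bergman spaces on coverings}\label{sec_base}

In this section, $\oU$, $\psi$, $\omega$ and $\pi\colon U'\to U$ are as in Section \ref{ss_good}. For an integer $k$, to be fixed in Proposition \ref{prop_interp}, consider the Hilbert space
\[
\sB=\Big\{f\in\sO(U'):\ \|f\|^2=\int_{U'}|f|^2e^{-k\psi}\,\omega^n<\infty\Big\}.
\]
We show that the base locus of a subspace of finite codimension is compact in a suitable completion of $U'$.

Fix finitely many charts $V\subset\oU$ with the following properties. Each $V$ is the polydisc of radius $3$ in coordinates $z=(z_1,\dots,z_n)$ defined near $\overline V$, in which $D=\{z_1\cdots z_l=0\}$ for some $l\geq 0$, and the concentric unit polydiscs $V^0$ cover $\oU$. When working in one chart, we number the components of $D$ so that $D_i=\{z_i=0\}$ there for $i\le l$. A \emph{sheet} is a connected component $S$ of some $\pi^{-1}(V\cap U)$, and its \emph{core} is $S^0=S\cap\pi^{-1}(V^0)$. The covering $S\to V\cap U$ corresponds to a subgroup $\Lambda_S\subset\Z^l$. For each $\mu$ in the orthogonal lattice $\Lambda_S^\perp\subset\Z^l$, the monomial $z^\mu$ has a holomorphic logarithm on $S$. We fix one and call it $\lambda_\mu$.

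On $V^0$ we have $|z_i|\ge c'e^{-\psi}$ for $i\le l$, with $c'>0$. So there is a constant $0<c<1/2$ such that, for $p\in S^0$, the number $\delta(p)=ce^{-\psi(p)}$ is at most $|z_i(p)|/2$ for all $i\le l$. The coordinate ball of radius $\delta(p)$ around $\pi(p)$ then lifts to a ball $P(p)\subset S$ around $p$. The oscillation of $\psi$ on $P(p)$ is bounded independently of $p$, and that of $\lambda_\mu$ is bounded in terms of $\mu$ only. The mean value inequality on $P(p)$ gives
\begin{equation}\label{eq_point}
|f(p)|^2\le Ce^{(k+2n)\psi(p)}\|f\|^2\qquad(f\in\sB,\ p\in U').
\end{equation}

\begin{defn}
An infinite sequence $(p_j)$ in $U'$ is \emph{escaping} if either
\begin{enumerate}
\item[(a)] $p_j\in S_j^0$, where the $S_j$ are distinct sheets over the same chart, or
\item[(b)] all $p_j$ lie in one core $S^0$, and $|\lambda_\mu(p_j)|\to\infty$ for some $\mu\in\Lambda_S^\perp$.
\end{enumerate}
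\end{defn}

The point of the next result is that $k$ does not depend on the number of points.

\begin{prop}\label{prop_interp}
There are constants $k$ and $C_0$ with the following property. For every $J\ge1$, every escaping sequence has $J$ terms $p_1,\dots,p_J$ (after renumbering) for which there exist $f_1,\dots,f_J\in\sB$ with $f_i(p_j)=\delta_{ij}$ and $\|f_i\|\le C_0$.
\end{prop}

\begin{proof}
In this proof, $C$ and $C_1$ denote constants independent of $J$ and of the sequence, while $C_\mu$ may also depend on $\mu$. Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ which equals $1$ on $[0,1/4]$ and $0$ on $[3/4,\infty)$. The function $u(\zeta)=\chi(|\zeta|^2)\log|\zeta|^2$ on $\C^{n+1}$ satisfies $\ddb u\ge-C\,\ddb|\zeta|^2$, and $\log|\zeta|^2\le u\le0$ on the unit ball.

In case (a), take any $J$ terms and put $\zeta_j=(z-z(p_j),0)$ on $S_j$. In case (b), write $\lambda=\lambda_\mu$ and $S_j=S$. Let $R$ be a large number, depending only on $J$ and $\mu$, to be specified below. Take $J$ terms with $|\lambda(p_i)-\lambda(p_j)|>2R$ for $i\ne j$, and put
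\[
\zeta_j=\Big(z-z(p_j),\ \frac{\lambda-\lambda(p_j)}R\Big).
\]
In both cases the sets $O_j=\{|\zeta_j|<1\}\subset S_j$ are disjoint and lie over the polydisc of radius $2$. Moreover $P(p_j)\subset O_j$, if $R$ is large. Hence $\Phi=n\sum_ju(\zeta_j)$, with each term extended by zero, is a nonpositive function on $U'$, and
\begin{equation}\label{eq_Phi}
\ddb\Phi\ge-C_1\sum_j\mathbf 1_{O_j}\big(\omega+R^{-2}\,\ii\,d\lambda\wedge d\bar\lambda\big).
\end{equation}
In case (a) the term involving $\lambda$ is absent, and we put $\Theta=0$.

In case (b) we compensate for that term as follows. The smooth function $t=\sum_{i\le l}\mu_i\log|s_i|$ on $U$ satisfies $|t|\le C_\mu\psi$ and $\pm\ddb t\le C_\mu\omega$. On $S$, the difference $t-\operatorname{Re}\lambda$ comes from a function which is smooth near $\overline V$. Thus, for large $R$,
\begin{equation}\label{eq_t}
\ii\,d\lambda\wedge d\bar\lambda\le8\,\ii\,\partial t\wedge\bar\partial t+C_\mu\omega
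\quad\text{and}\quad|t-t(p_j)|\le2R\qquad\text{on }O_j.
\end{equation}
The even convex function $\kappa(x)=\sqrt{1+x^2}$ has $|\kappa'|\le1$, and $\kappa''\ge1/12$ on $[-2,2]$. Define
\[
\Theta=96\,C_1\sum_{j=1}^J\Big(\kappa\Big(\frac{t-t(p_j)}R\Big)-\kappa\Big(\frac{t(p_j)}R\Big)\Big).
\]
Then $|\Theta|\le JC_\mu R^{-1}\psi$, and
\[
\ddb\Theta\ge8\,C_1R^{-2}\sum_j\mathbf 1_{O_j}\,\ii\,\partial t\wedge\bar\partial t-JC_\mu R^{-1}\omega .
\]
By \eqref{eq_Phi} and \eqref{eq_t}, we can choose $R$ so large that
\begin{equation}\label{eq_weight}
|\Theta|\le\psi\quad\text{and}\quad\ddb(\Phi+\Theta)\ge-(C_1+1)\,\omega .
\end{equation}
These inequalities hold in case (a) as well.

Fix $k\ge4$ with $(k-1)\omega+\Ric(\omega)\ge(C_1+2)\omega$ on $\oU$. By \eqref{eq_weight}, the weight $\Psi=(k-1)\psi+\Phi+\Theta$ satisfies $\Psi\le k\psi$ and $\ddb\Psi+\Ric(\omega)\ge\omega$. Under the latter condition, the H\"ormander--Demailly theorem \cite[Th\'eor\`eme 5.1]{De} states that every $\bar\partial$-closed $(0,1)$-form $\alpha$ on the Stein manifold $U'$ can be written as $\alpha=\bar\partial v$ with
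\[
\int|v|^2e^{-\Psi}\omega^n\le\int|\alpha|_\omega^2\,e^{-\Psi}\omega^n,
\]
provided that the right-hand side is finite.

Fix $i$, put $\delta=\delta(p_i)$, and let $\chi_i$ be the function $\chi(|z-z(p_i)|^2/\delta^2)$ on $P(p_i)$, extended by zero. Then $\chi_i(p_j)=\delta_{ij}$. The support of $\bar\partial\chi_i$ has volume at most $C\delta^{2n}$. On it we have $|\bar\partial\chi_i|^2\le C\delta^{-2}$ and $|\zeta_i|\geq \delta/2$, whence $e^{-\Psi}\le C\delta^{-2n}e^{-(k-2)\psi(p_i)}$. Therefore
\[
\int|\bar\partial\chi_i|^2e^{-\Psi}\omega^n\le Ce^{(4-k)\psi(p_i)}\le C .
\]
Solve $\bar\partial v_i=\bar\partial\chi_i$ with the above estimate. Then $f_i=\chi_i-v_i$ is holomorphic. Since $e^{-\Psi}$ is not integrable near $p_j$, we have $v_i(p_j)=0$ for all $j$. Since $\Psi\le k\psi$, the norm $\|f_i\|$ is bounded by a constant $C_0$ of the required kind.
\end{proof}

From now on $k$ is fixed as in Proposition \ref{prop_interp}. For a closed subspace $\sB_0\subset\sB$, put
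\[
\beta(p)=\sup\{|f(p)|:\ f\in\sB_0,\ \|f\|\le1\}\qquad(p\in U').
\]

\begin{thm}\label{thm_base}
Suppose that $\sB_0$ has finite codimension. Then there exist a good compactification $\oU_1$ dominating $\oU$, and a compact analytic subset $B$ of the completion $U^+$ of $U'$ over $\oU_1$, such that every neighborhood of $B$ contains $\{\beta<\eta\}$ for some $\eta>0$.
\end{thm}

\begin{proof}
\emph{Step 1: a sublevel set without escaping sequences.}
Let $J=\operatorname{codim}\sB_0+1$ and $\Omega=\{\beta<1/(JC_0)\}$. Suppose that $\Omega$ contains an escaping sequence, and take $p_j$ and $f_j$ as in Proposition \ref{prop_interp}. Some combination $f=\sum c_jf_j$ with $\max|c_j|=1$ belongs to $\sB_0$. Then $\|f\|\le JC_0$, while $|f(p_j)|=1$ for some $j$. This contradicts $p_j\in\Omega$. Hence $\Omega$ meets only finitely many cores $S^0$, and every $\lambda_\mu$ is bounded on $\Omega\cap S^0$.

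\smallskip
\emph{Step 2: relative compactness.}
For each of these finitely many sheets choose a basis of $\Lambda_S^\perp$. Write each basis vector as the difference $\mu=\mu^+-\mu^-$ of its positive and negative parts. Let $\oU_1\to\oU$ be a good compactification on which all the ideals
\[
\sO\big(-\textstyle\sum\mu_i^+D_i\big)+\sO\big(-\sum\mu_i^-D_i\big)
\]
become invertible. Then $z^\mu$ is a holomorphic map $V_1\to\bP^1$, where $V_1\subset\oU_1$ is the preimage of the chart $V$ under $S$. We claim that $\Omega$ is relatively compact in the completion $U^+$ over $\oU_1$.

Let $(p_j)$ be a sequence in $\Omega$. Passing to a subsequence, we may assume that it lies in one core $S^0$, that $\pi(p_j)$ converges to a point $x\in V_1$, and that $\lambda_\mu(p_j)$ converges to some $b_\mu\in\C$ for each basis vector $\mu$. Then $z^\mu(x)=e^{b_\mu}\in\C^*$. So on a small polydisc $P\subset V_1$ around $x$, the function $z^\mu$ has a holomorphic logarithm $\ell_\mu$ with $\ell_\mu(x)=b_\mu$. The functions $\lambda_\mu-\ell_\mu$ on $S\cap\pi^{-1}(P)$ take values in $2\pi\ii\Z$. Their common zero set $Q$ is therefore a union of components of $\pi^{-1}(P\cap U)$, and it contains $p_j$ for large $j$.

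A deck transformation $v\in\Z^l/\Lambda_S$ of $S$ changes $\lambda_\mu$ by $2\pi\ii\langle\mu,v\rangle$. Thus two points of $Q$ in the same fiber of $\pi$ differ by a torsion element of $\Z^l/\Lambda_S$, and $Q$ has finite degree over $P\cap U$. Its completion is proper over $P$, so $(p_j)$ has a subsequence converging in $U^+$. This proves the claim.

\smallskip
\emph{Step 3: analyticity.}
Put $B=\bigcap_{\eta>0}\overline{\{\beta<\eta\}}$, with closures taken in $U^+$. By Step 2 these closures are compact for small $\eta$. So $B$ is compact, and each of its neighborhoods contains one of them. It remains to see that $B$ is analytic near any point $q\in U^+$.

By \eqref{eq_point}, there are a neighborhood $W$ of $q$ and a monomial $g$ in the local equations of the boundary of $\oU_1$ such that $|gf|\le C\|f\|$ on $W\cap U'$ for all $f\in\sB$. By normality, $gf$ extends holomorphically to $W$. After shrinking $W$, we may assume that it is Stein and, by the Noetherian property of coherent sheaves, that the ideal sheaf $\mathfrak a$ generated by $g\sB_0$ is generated on $W$ by $gf_1,\dots,gf_e$, with $f_j\in\sB_0$. The map $\sO(W)^e\to\Gamma(W,\mathfrak a)$ is a surjection of Fr\'echet spaces by Cartan's Theorem B, hence it is open. Thus, on a neighborhood $W'\Subset W$ of $q$, each $f\in\sB_0$ can be written as $\sum c_jf_j$ with $|c_j|\le C\|f\|$. Consequently $\beta$ is comparable to $\sum|f_j|$ on $W'\cap U'$.

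The $f_j$ are meromorphic on $W'$, so the closure $\Gamma\subset W'\times\bP^e$ of the graph of $[1:f_1:\dots:f_e]$ over $W'\cap U'$ is analytic. Hence so is
$B\cap W'=\{q'\in W':(q',[1:0:\dots:0])\in\Gamma\}$.
\end{proof}

\section{Holomorphic convexity of tori at infinity}\label{sec_convex}

We first construct psh functions near a compact analytic set. For a continuous map $g$ from a space $W$ to $\C^*$, let $[g]\in H^1(W,\Z)$ be the pullback of the standard generator.

\begin{prop}\label{prop_psh}
Let $\oU_1$ be a good compactification with potential $\psi_1$, let $\nu\colon U^+\to\oU_1$ be the completion of $U'$, and let $B\subset U^+$ be a compact analytic subset. For every $\theta\in H^1(U',\Z)$ there are an open neighborhood $N$ of $B$ and a continuous psh function $\varphi$ on $N\cap U'$ with the following property. Let $g$ be meromorphic on an open set $W\subset U^+$, and holomorphic and invertible on $W\cap U'$, with $[g]=\theta|_{W\cap U'}$. Then
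\[
\varphi-2\psi_1-\log|g|^2
\]
extends continuously to $N\cap W$.
\end{prop}

\begin{proof}
Observe first that a meromorphic function on an open subset of $U^+$, which is invertible off the boundary and has trivial class there, has order zero along every boundary divisor. By normality it is a holomorphic unit.

Cover $B$ by finitely many sets $Q_a^+$ as in Section \ref{ss_good}. As $\pi_1(Q_a)$ has finite index in the local fundamental group of $U$, there are an integer $e\ge1$ and Laurent monomials $g_a$ in the local equations of the boundary such that $[g_a]=e\theta|_{Q_a}$. By the observation, the quotients $g_a/g_b$ are units. So the functions $g_a^{-1}$ define a Cartier divisor $D_\theta$ on $\bigcup Q_a^+$, supported on the boundary.

We claim that $\sO(D_\theta)$ is topologically trivial. Take a continuous map $h\colon U'\to\C^*$ with $[h]=e\theta$, and write $g_a=h\exp(\xi_a)$ with $\xi_a$ continuous on $Q_a$. Then $\xi_a-\xi_b$ is a logarithm of the unit $g_a/g_b$ on $Q_a\cap Q_b$. It extends continuously to $Q_a^+\cap Q_b^+$, because the boundary disconnects no connected open set. These logarithms form an additive cocycle, which proves the claim.

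Let $\sA$ be the ample line bundle on $\oU_1$, and $s$ its section, for which $\psi_1=-\log|s|^2$. Put $\omega_1=\ddb\psi_1$. The map $\nu|_B$ is finite, so the reduced space $B$ is projective and $\nu^*\sA|_B$ is ample. Since ampleness is a numerical property, $\sE=\sO(D_\theta)\otimes\nu^*\sA^{e}$ is also ample on $B$. Choose $m\geq1$ and finitely many sections $\tau_j$ generating $\sE^m|_B$.

Next we construct a continuous metric on $\sE$ near $B$ with curvature at least $-\nu^*\omega_1$, by a gluing argument going back to Richberg \cite{Ri}. Cover $B$ by finitely many open sets $W_a$, each finite over a polydisc, on which the $\tau_j$ extend to sections $\tau_{a,j}$ generating $\sE^m$. The weights $\frac1m\log\sum_j|\tau_{a,j}|^2$ define semipositive metrics on $\sE|_{W_a}$. Write them as $h_0e^{-u_a}$, where $h_0$ is a fixed continuous metric. Then $u_a=u_b$ on $B\cap W_a\cap W_b$. Choose functions $\chi_a\colon W_a\to[0,1]$, pulled back from smooth compactly supported functions on the polydiscs, such that at each point of $B$ some $\chi_a$ equals $1$. Choose open sets $W_a'$ with $\operatorname{supp}\chi_a\subset W_a'\Subset W_a$, and choose $\epsilon>0$ with $\epsilon\,\ddb\chi_a\ge-\nu^*\omega_1$ for all $a$. Put
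\[
u(q)=\max\{u_a(q)+\epsilon\chi_a(q):\ q\in W_a'\}.
\]
If $q\in B\cap\partial W_a'$ and $\chi_b(q)=1$, then near $q$ the term with index $a$ is smaller than the term with index $b$. Hence, near any $q\in B$, the maximum may be taken over the fixed set $\{a:q\in W'_a\}$. It follows that $h_0e^{-u}$ is a metric of the required kind on a neighborhood $N$ of $B$.

Let $\sigma$ be the product of $s^e$ and the canonical meromorphic section of $\sO(D_\theta)$. It trivializes $\sE$ on $N\cap U'$, so
$\varphi=\psi_1-\frac1e\log|\sigma|^2$
is psh there. On $N\cap Q_a^+$, it differs from $2\psi_1+\frac1e\log|g_a|^2$ by a continuous function. Finally, for $g$ as in the statement, $g^e/g_a$ is a unit on $W\cap Q_a^+$ by the initial observation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_convex}]
We may assume that $d\ge 1$, and we use the notation of Section \ref{sec_base}. After restricting to a smaller polydisc and rescaling, we may assume that $\pi\circ\gamma$ is holomorphic near the closed polydisc $\overline{\Delta}{}^d$ and maps it into some $V^0$. Then $\gamma$ takes values in the core of a sheet $S$ over $V$. For $i\le l$, the function $z_i\circ\gamma$ vanishes only on the coordinate hyperplanes, so it is a monomial in $w$ times a unit. In particular,
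\begin{equation}\label{eq_log}
\psi\circ\gamma\le C\Big(1+\sum_j\big|\log|w_j|\big|\Big).
\end{equation}

By \eqref{eq_point} and \eqref{eq_log}, there is an integer $a\geq0$ such that, for all $f\in\sB$, the function $F_f=(w_1\cdots w_d)^a\,(f\circ\gamma)$ is bounded by $C\|f\|$. It therefore extends holomorphically to $\Delta^d$. Let $\sB_0$ consist of those $f$ for which $F_f$ vanishes to order at least $ad+1$ at the origin. This is a closed subspace of finite codimension. By the Schwarz lemma, $\max_{T_r}|f|\le Cr\|f\|$ for $f\in\sB_0$. Writing $K_r$ for the hull of $T_r$ in $U'$, we get
\begin{equation}\label{eq_hull}
\beta\le Cr\quad\text{on }K_r .
\end{equation}
Take $\oU_1$, $U^+$ and $B$ as in Theorem \ref{thm_base}, and let $\psi_1$ be a potential of $\oU_1$. By \eqref{eq_log}, there is a constant $C_2$ such that
\begin{equation}\label{eq_psi1}
2\psi_1\le C_2\,(1+|\log r|)\quad\text{on }T_r,\text{ for all }0<r<1 .
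\end{equation}

Any homomorphism $\Lambda_S\to\Z$ has a positive multiple which extends to $\Z^l$. Together with the hypothesis on $\gamma^*$, this gives an integer $m>2C_2$ and classes $\theta_1,\dots,\theta_d\in H^1(U',\Z)$ such that $\gamma^*\theta_j=m[w_j]$ and $\theta_j|_S=[g_j]$, where $g_j$ is a Laurent monomial in $z_1,\dots,z_l$. Then $g_j\circ\gamma$ is $w_j^m$ times a unit on $\overline{\Delta}{}^d$. Proposition \ref{prop_psh}, applied to the classes $\pm\theta_j$, yields psh functions $\varphi_j^\pm$ on $N\cap U'$, for a common neighborhood $N$ of $B$. Fix a smaller neighborhood $N'\Subset N$.

Let $S^+$ be the component containing $S$ of the preimage of $V$ in $U^+$. Then $S^+\cap U'=S$, the functions $g_j$ are meromorphic on $S^+$, and the closure of $N'\cap S^0$ is a compact subset of $N\cap S^+$. Hence there is a constant $C_3$ with
\begin{equation}\label{eq_slope}
\big|\varphi_j^\pm\circ\gamma-2\psi_1\circ\gamma\mp2m\log|w_j|\big|\le C_3\quad\text{on }\gamma^{-1}(N').
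\end{equation}
All choices made so far are independent of $r$.

Now let $r$ be small. By \eqref{eq_hull} and Theorem \ref{thm_base}, we have $K_r\subset N'$. If $\gamma(w)\in K_r$, then $\varphi_j^\pm(\gamma(w))\le\max_{T_r}\varphi_j^\pm$ by Lemma \ref{lem_max}. Using \eqref{eq_psi1}, \eqref{eq_slope} and $\psi_1\ge0$, we deduce that
\[
2m\,\big|\log|w_j|-\log r\big|\le C_2\,(1+|\log r|)+2C_3 .
\]
Since $m>2C_2$, for small $r$ this forces $r^{3/2}\le|w_j|\le r^{1/2}$ for all $j$. Thus $K'=K_r\cap\gamma((\Delta^*)^d)$ is compact.

By Cartan's Theorems A and B, $K_r$ lies in $Z'$ and is the hull of $T_r$ in the Stein space $Z'$. As the image of $\gamma$ is open in $Z'$, the set $K_r\setminus K'$ is compact too. By the Oka--Weil theorem, a function holomorphic near $K_r$ in $Z'$ is a uniform limit on $K_r$ of global functions, so its modulus attains its maximum over $K_r$ on $T_r$. Applying this to the function equal to $0$ near $K'$ and to $1$ near $K_r\setminus K'$, we find that $K_r=K'$. Applying it next to the functions $w_j^{\pm1}$, we find that $K_r=T_r$.
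\end{proof}

\section{Non-vanishing of the Mellin transformation}

In this section, $U$, $X$, $E$ and $\rho$ are as in Theorem \ref{thm_nonvan}. We also fix a good compactification $\oU$, which may differ from $X$. The hypotheses (1$'$) and (2$'$) enter only through the following lemma.

\begin{lemma}\label{lem_corner}
Let $Z_0\subset U$ be a smooth irreducible locally closed subvariety of dimension $d\ge1$. There is a holomorphic open embedding $\gamma_0\colon(\Delta^*)^d\to Z_0$ which extends to a holomorphic map $\Delta^d\to\oU$, and for which the induced homomorphism $\Z^d\to G$ is injective.
\end{lemma}

\begin{proof}
Resolving the closure of $Z_0$ in $X\times\oU$, we obtain a smooth compactification $Y$ of $Z_0$, with simple normal crossing boundary $F$, which maps to both $X$ and $\oU$. Let $h\colon Y\to X$ be the first of these maps. We construct irreducible closed subvarieties $Y=Y_0\supset Y_1\supset\dots\supset Y_d$, components $F_j$ of $F$, and components $E_{k_j}$ of $E$, such that for $1\le j\le d$
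\[
Y_j\subset F_j\subset h^{-1}(E_{k_j}),\qquad h(Y_{j-1})\not\subset E_{k_j},\qquad\dim Y_j=\dim h(Y_j)=d-j .
\]
Suppose that $Y_{j-1}$ has been found. The complete variety $h(Y_{j-1})$ has positive dimension, so by (1$'$) it is not contained in a stratum. Therefore it meets some component $E_{k_j}$ which does not contain it, and the intersection has dimension $d-j$. Let $Y_j$ be an irreducible component of $Y_{j-1}\cap h^{-1}(E_{k_j})$ whose image has this dimension. The divisor $h^{-1}(E_{k_j})$ is a union of components of $F$, and we let $F_j$ be one which contains $Y_j$.

For $i<j$ we have $Y_{j-1}\subset F_i$, so $F_i\not\subset h^{-1}(E_{k_j})$. Thus the matrix of multiplicities of the $F_i$ in the divisors $h^*E_{k_j}$ is triangular, with positive diagonal entries. In particular $F_1,\dots,F_d$ are distinct, and they are the coordinate hyperplanes of a small polydisc $\Delta^d\subset Y$ centered at the point $Y_d$. This defines $\gamma_0$. Let $x=h(Y_d)$. The homomorphism $\Z^d\to\pi_1(U_x)$, followed by the winding numbers around the $E_{k_j}$, is given by the above matrix. So it is injective, and we conclude by (2$'$).
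\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nonvan}]
We may assume that $k=0$. Put $\sP=\pH^0(\sF)$. By Artin's vanishing theorem, $\sM^\rho_*$ is right $t$-exact. Hence $H^j(\sM_*^\rho(\sF))=0$ for $j>0$, and $H^0(\sM_*^\rho(\sF))\cong H^0(\sM_*^\rho(\sP))$. We must show that this module is nonzero.

Let $Z$ be an irreducible component of the support of $\sP$, and let $d=\dim Z$. On a smooth dense Zariski open subset $Z_0\subset Z$ we have $\sP|_{Z_0}\cong\sV[d]$, where $\sV$ is a local system with nonzero stalk $\sV_0$. Take $\gamma_0$ as in Lemma \ref{lem_corner}; if $d=0$, let $\gamma_0$ be the inclusion of the point $Z$. Let $H\cong\Z^d$ be the resulting subgroup of $G$, and consider the coverings
\[
\tU\xrightarrow{\ q\ }U'=\tU/H\xrightarrow{\ \pi\ }U .
\]
The map $\gamma_0$ lifts to a biholomorphism $\gamma$ onto an open subset of $Z'=\pi^{-1}(Z)$, and the composition $\Z^d\xrightarrow{\gamma_*}\pi_1(U')\to H$ is an isomorphism. So $\gamma^*$ is surjective on $H^1(-,\Z)$. By Theorem \ref{thm_convex}, some torus $T=T_r$ is holomorphically convex in $U'$. (For $d=0$, $T$ is a point.)

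Let $\sL'=q_!A_{\tU}$ and $\sG=\pi^*\sP\otimes_A\sL'\in{}^pD^{\le0}_{wc}(U',A)$. The preimage $q^{-1}(T)\cong\R^d$ is the universal covering of $T$, so
\[
H^0(T,\sG|_T)\cong H^d_c(\R^d,\sV_0)\cong\sV_0\neq0 .
\]
By Lemma \ref{lem_artin}, it follows that $H^0(U',\sG)\ne0$.

The local system $\pi_*\sL'$ becomes constant on $\tU$, so it is associated to an $A[G]$-module $N$. Since $\sM_*^\rho(\sP)$ has no cohomology in positive degrees, Lemma \ref{lem_twist} gives
\[
H^0(U',\sG)\cong H^0\big(\sM^\rho_*(\sP)\otimes^L_{A[G]}N\big)\cong H^0\big(\sM^\rho_*(\sP)\big)\otimes_{A[G]}N .
\]
Therefore $H^0(\sM^\rho_*(\sP))\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Under the hypotheses (1) and (2), the functor $\sM_*$ on $D^b_c(U,A)$ is $t$-exact by \cite[Theorem 1.1 and Remark 1.2]{LMW}. Hence $H^k(\sM_*(\sF))\cong H^0(\sM_*(\pH^k(\sF)))$. A Stein manifold contains no complete curve, so Theorem \ref{thm_nonvan} applies with $\rho$ the identity. It shows that the last module is nonzero whenever $\pH^k(\sF)$ is.
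\end{proof}

\section{Some applications}

We begin with examples to which the abelian theory does not apply.

\begin{example}\label{ex_asph}
Let $X$ be a projective manifold of dimension $n\ge2$ with $\pi_2(X)=0$. Let $E_1,\dots,E_m$, with $m\ge n$, be distinct smooth ample divisors crossing normally, and let $U$ be the complement of their union. Every stratum is affine. The sections defining the $E_k$ map $U$ to the $(\C^*)^m$-bundle over $X$ associated to the line bundles $\sO(E_k)$. Under this map the meridians go to the standard generators of the fundamental group of the fiber, which injects into that of the total space because $\pi_2(X)=0$. So the hypotheses of Theorem \ref{thm_main} hold.

For instance, let $X$ be the quotient of $\Delta^n$ by an irreducible torsion-free cocompact lattice in $\mathrm{PSL}_2(\R)^n$. Then $b_1(X)=0$ by \cite{MaSh}, and the $n$ summands of the tangent bundle have independent Chern classes. So we can take $m=n$, with the classes of the $E_k$ linearly independent. The Gysin sequence then gives $b_1(U)=0$.
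\end{example}

Following Bieri and Eckmann \cite{BE}, a variety $Y$ is called a \emph{duality space of dimension $m$} if $\sM^Y_*(\Z_Y)$ is concentrated in degree $m$ and its cohomology is torsion-free. Denham and Suciu \cite{DS} showed that the varieties $U$ of Theorem \ref{thm_main} are duality spaces. In \cite[Propositions 6.2 and 6.4]{LMW} this was extended to semi-small modifications of $U$ and to certain local complete intersections in $U$. The exact condition is as follows. Its sufficiency is proved as in \cite{LMW}; the necessity is new.

\begin{prop}\label{prop_dual}
Let $U$ be as in Theorem \ref{thm_main}, and let $f\colon Y\to U$ be a proper morphism which is injective on fundamental groups. Then $Y$ is a duality space of dimension $m$ if and only if $Rf_*\F_Y[m]$ is perverse for every prime field $\F$.
\end{prop}

\begin{proof}
Put $C=\sM_*^Y(\Z_Y)$. The module $\F[\pi_1(U)]$ is free over $\F[\pi_1(Y)]$. By the projection formula and Lemma \ref{lem_twist}(1), the complex $\sM^U_*(Rf_*\F_Y)$ is therefore a nonempty direct sum of copies of $C\otimes^L_\Z\F$. By Theorem \ref{thm_main}, $Rf_*\F_Y[m]$ is perverse if and only if $C\otimes^L_\Z\F$ is concentrated in degree $m$. This certainly holds for all $\F$ when $Y$ is a duality space of dimension $m$.

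Conversely, suppose that it holds for all $\F$. Since $C$ is perfect, its highest nonzero cohomology module is finitely generated over $\Z[\pi_1(Y)]$. So it has a simple quotient, which is a vector space over some prime field. Hence this module sits in degree $m$. For $j\le m$, the $p$-torsion of $H^j(C)$ is a quotient of $H^{j-1}(C\otimes^L\F_p)=0$, so $H^j(C)$ is torsion-free. For $j<m$ we also have $H^j(C)\otimes\Q=0$, and thus $H^j(C)=0$.
\end{proof}

\begin{cor}\label{cor_semismall}
Let $f\colon Y\to U$ be as in Proposition \ref{prop_dual}, and let $d=\dim Y$.
\begin{enumerate}
\item If $Y$ is smooth, then it is a duality space of dimension $d$ if and only if $f$ is semi-small.
\item If $f$ is a closed embedding, then $Y$ is a duality space of dimension $d$ if and only if $\F_Y[d]$ is perverse for every prime field $\F$. In particular, this is a local condition on $Y$.
\end{enumerate}
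\end{cor}

\begin{proof}
In case (1) the complex $Rf_*\F_Y[d]$ is self-dual, so it is perverse if and only if it lies in ${}^pD^{\le0}$. A compact variety of dimension $e$ has its highest nonzero cohomology in degree $2e$. So the condition means that, for every $e$, the locus over which the fibers have dimension $e$ has dimension at most $d-2e$. This is semi-smallness. Case (2) is immediate.
\end{proof}

Next we show that constructible complexes are also detected by their cohomology on the covering $\tU$, with or without compact supports. The version with compact supports is the transformation $\sM_!$ of \cite{LMW}.

\begin{prop}\label{prop_cover}
In the situation of Theorem \ref{thm_nonvan}, both $R\Gamma(\tU,p^*\sF)$ and $R\Gamma_c(\tU,p^*\sF)$ are nonzero for every nonzero $\sF\in D^b_c(U,A)$.
\end{prop}

\begin{proof}
By Verdier duality it suffices to treat the first complex. By Nakayama's lemma, $\sF\otimes^L_AA/\mathfrak m\ne0$ for some maximal ideal $\mathfrak m$. As $A/\mathfrak m$ is perfect, tensoring with it commutes with $R\Gamma$, so we may assume that $A$ is a field. The perfect complex $C=\sM^\rho_*(\sF)$ is nonzero by Theorem \ref{thm_nonvan}, and so is its dual $C^\vee=R\Hom_{A[G]}(C,A[G])$. By Lemma \ref{lem_twist},
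\[
R\Gamma(\tU,p^*\sF)\cong C\otimes^L_{A[G]}\Hom_A(A[G],A)\cong\Hom_A(C^\vee,A)\ne0 .\qedhere
\]
\end{proof}

This extends the non-vanishing to some singular and non-affine varieties.

\begin{cor}\label{cor_qf}
Let $U$ be as in Theorem \ref{thm_nonvan}, and let $f\colon Y\to U$ be a quasi-finite morphism. Then $\sM^Y_*(\sF)\ne0$ for every nonzero $\sF\in D^b_c(Y,A)$.
\end{cor}

\begin{proof}
By Zariski's main theorem, $f$ is an open embedding followed by a finite morphism, so $Rf_*\sF\ne0$. By Proposition \ref{prop_cover}, the pullback of $\sF$ to the covering $Y\times_U\tU$ of $Y$ has nonzero hypercohomology. Now apply Lemma \ref{lem_twist} on $Y$.
\end{proof}

We close with the part of \cite[Conjecture 6.6]{LMW} which is not settled here.

\begin{remark}\label{rem_open}
Affineness is used to obtain a good compactification, and with it a strictly psh exhaustion of logarithmic growth. This growth, in the form \eqref{eq_log}, is what makes $\sB_0$ a subspace of finite codimension which does not depend on $r$. On a general Stein manifold, the functions produced by $L^2$ methods may have essential singularities along $E$, and our argument does not apply. Apart from the cases covered by Corollary \ref{cor_qf} and \cite[Remark 6.7]{LMW}, we do not know whether the conjecture holds for non-affine $U$.
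\end{remark}

\begin{thebibliography}{LMWb}

\bibitem[Ben]{Ben} O. Benoist, \emph{On the Artin vanishing theorem for Stein spaces}, arXiv:2410.04291.

\bibitem[BE]{BE} R. Bieri, B. Eckmann, \emph{Groups with homological duality generalizing Poincar\'e duality}, Invent. Math. 20 (1973), 103--124.

\bibitem[De]{De} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511.

\bibitem[DS]{DS} G. Denham, A. Suciu, \emph{Local systems on complements of arrangements of smooth, complex algebraic hypersurfaces}, Forum Math. Sigma 6 (2018), e6.

\bibitem[DD]{DD} G. Di Cerbo, L. F. Di Cerbo, \emph{On Seshadri constants of varieties with large fundamental group}, arXiv:1411.1033.

\bibitem[Fox]{Fox} R. H. Fox, \emph{Covering spaces with singularities}, in: Algebraic Geometry and Topology, Princeton Univ. Press, 1957, 243--257.

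\bibitem[GL]{GL} O. Gabber, F. Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996), 501--606.

\bibitem[GM]{GM} M. Goresky, R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem[LMW]{LMW} Y. Liu, L. Maxim, B. Wang, \emph{Non-abelian Mellin transformations and applications}, arXiv:2107.05608.

\bibitem[LMWa]{LMWa} Y. Liu, L. Maxim, B. Wang, \emph{Perverse sheaves on semi-abelian varieties}, arXiv:1804.05014.

\bibitem[LMWb]{LMWb} Y. Liu, L. Maxim, B. Wang, \emph{Aspherical manifolds, Mellin transformation and a question of Bobadilla--Koll\'ar}, arXiv:2006.09295.

\bibitem[MaSh]{MaSh} Y. Matsushima, G. Shimura, \emph{On the cohomology groups attached to certain vector valued differential forms on the product of the upper half planes}, Ann. of Math. 78 (1963), 417--449.

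\bibitem[MS]{MS} L. Maxim, J. Sch\"urmann, \emph{Constructible sheaf complexes in complex geometry and applications}, arXiv:2105.13069.

\bibitem[NR]{NR} T. Napier, M. Ramachandran, \emph{The $L^2$ $\bar\partial$-method, weak Lefschetz theorems, and the topology of K\"ahler manifolds}, J. Amer. Math. Soc. 11 (1998), 375--396.

\bibitem[Ri]{Ri} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968), 257--286.

\bibitem[Sch]{Schu} J. Sch\"urmann, \emph{Topology of Singular Spaces and Constructible Sheaves}, Monografie Matematyczne 63, Birkh\"auser, 2003.

\end{thebibliography}

\end{document}
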